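\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Sharp asymptotics for metric perturbations]{Sharp Local Spectral Asymptotics for Compactly Supported Metric Perturbations of the Landau Hamiltonian}
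\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues which accumulate at a Landau level under a compactly supported metric perturbation of definite sign. Earlier results give the distance from the $k$th eigenvalue to the level up to a factor $e^{O(k)}$ or $e^{o(k)}$. Under mild conditions at the edge of the support, and in the absence of a resonance, we find it up to a factor $1+o(1)$. For smooth domains the constant is explicit. For arbitrary bounded perturbations we decide when accumulation occurs and bound its rate by two capacities.
\end{abstract}

\maketitle

\section{Introduction}
Let $b>0$ and
$$
\Pi=(\Pi_1,\Pi_2):=-i\nabla-\tfrac b2(-x_2,x_1),\qquad H_0:=\Pi_1^2+\Pi_2^2 .
$$
The Landau Hamiltonian $H_0$ acts in $L^2(\R^2)$. Its spectrum is formed by the Landau levels $\Lambda_q=b(2q+1)$, $q\in\Z_+=\{0,1,\dots\}$, each an eigenvalue of infinite multiplicity. Let $m$ be a bounded, measurable, compactly supported function on $\R^2$ whose values are non-negative Hermitian $2\times2$ matrices. Define, in the sense of forms,
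$$
H_\pm:=H_0\pm W,\qquad W:=\sum_{j,k=1,2}\Pi_jm_{jk}\Pi_k,
$$
assuming $\|m\|_\infty<1$ whenever $H_-$ is considered. These operators have the same essential spectrum as $H_0$.

Fix $q$ and one of the signs. Let $\lambda^+_{k,q}$ be the eigenvalues of $H_+$ in the gap $(\Lambda_q,\Lambda_{q+1})$, and $\lambda^-_{k,q}$ those of $H_-$ in the gap $(\Lambda_{q-1},\Lambda_q)$, where $\Lambda_{-1}=-\infty$. We repeat them according to multiplicity and label them by $k=0,1,\dots$ so that
$$
d_k:=|\lambda^\pm_{k,q}-\Lambda_q|
$$
is non-increasing. Lungenstrass and Raikov \cite[Theorem 2.1]{lr} proved that if $m$ is smooth and its smaller eigenvalue $m_<$ is not identically zero, then
\begin{equation}\label{old}
\ln d_k=-k\ln k+O(k),\qquad k\to\infty .
\end{equation}

Our purpose is to find an asymptotic equivalent of $d_k$ itself. For example, let $m=s\mathbf 1_\Omega I$, where $\Omega$ is a smooth Jordan domain and $0<s<2/(2q+3)$. We show that
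$$
d_k\sim\frac{2bs}{(2\pm s)\,q!}\,e^{-bv/2}\;\frac{k^{2q+1}}{k!}\Big(\frac{b\,\Capa(\Omega)^2}{2}\Big)^{k-q},
$$
where $\Capa$ is the logarithmic capacity and $v$ is the variance of the equilibrium measure of $\overline\Omega$. Here and below, $\sim$ means that the ratio tends to $1$.

Section \ref{s2} contains the results and a comparison with earlier work. In Section \ref{s3} we pass to an operator of Berezin--Toeplitz type, keeping exact track of the labels of the eigenvalues. In Section \ref{s4} we express the eigenvalues of such operators through orthogonal polynomials. The theorems are proved in Sections \ref{s5} and \ref{s6}, and the Appendix deals with resonances.

\section{Main Results}\label{s2}
We start with arbitrary $m$. Put
$$
w:=\tfrac12\Tr m-\Im m_{12}\ge0,\qquad w_0:=w,\qquad w_q:=\Tr m\quad(q\ge1).
$$
Let $K_q$ be the essential support of $w_q$, and $O_q$ the union of the open disks on which $\operatorname{ess\,inf}w_q>0$. If $m$ is continuous, then $O_q=\{w_q>0\}$ and $K_q=\overline{O_q}$.

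\begin{theorem}\label{th1}
{\rm(i)} If $w_q=0$ almost everywhere, the sequence $\{d_k\}$ is finite. Otherwise it is infinite, \eqref{old} holds, and
\begin{equation}\label{cap}
\frac b2\Capa(O_q)^2\le\liminf_{k\to\infty}(k!\,d_k)^{1/k}\le\limsup_{k\to\infty}(k!\,d_k)^{1/k}\le\frac b2\Capa(K_q)^2 .
\end{equation}
{\rm(ii)} For every bounded open set $O\ne\emptyset$ there is a scalar $m\in C_0^\infty(\R^2)$ with $O_q=O$ and $(k!\,d_k)^{1/k}\to\frac b2\Capa(O)^2$.
\end{theorem}

{\em Remarks}: (i) For continuous $m$ the two sides of \eqref{cap} agree if, say, $O_q$ is a finite union of Jordan domains. The rank of $m$ plays no role.\\
(ii) A union $O$ of sufficiently small disks centered at a dense sequence of points of the unit disk has $\Capa(O)<\Capa(\overline O)$. Hence the capacity of the support does not govern the rate for all smooth $m$. In particular, the lower bound announced without proof in Remark (i) after \cite[Theorem 2.1]{lr} must be read with $\{m_<>0\}$ in place of its closure.\\

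Next we state the principal result. Identify $x\in\R^2$ with $z=x_1+ix_2$. Let $\Omega$ be a union of Jordan domains $\Omega_1,\dots,\Omega_N$ with disjoint closures, and $\Sigma:=\partial\Omega$. We call $m$ {\em admissible} if it vanishes outside $\overline\Omega$, is continuous on $\overline\Omega$, and has the following properties.
\begin{itemize}
\item[(A1)] $0<\Tr m\le Cw$ in $\Omega$ near $\Sigma$.
\item[(A2)] For each $\eps>0$ there are a compact set $E\subset\Omega$ and $C_\eps$ such that all polynomials $p(z)$ satisfy
$$\int_\Omega|p|^2w\,dx\le\eps\int_\Omega|p'|^2w\,dx+C_\eps\max_E|p|^2 .$$
\item[(A3)] Either $m=0$ on $\Sigma$, or $\Sigma$ is $C^\infty$-smooth and $w>0$ on $\Sigma$.
\end{itemize}
For real $m$, condition (A1) just says that $m\neq0$ in $\Omega$ near $\Sigma$. Condition (A2) holds if $\Sigma$ is Lipschitz and, near $\Sigma$, $w$ is comparable to a non-decreasing function of $\operatorname{dist}(x,\Sigma)$; see Section \ref{s6}. Thus the usual $C^\infty$ bumps are admissible, and so are jumps across smooth curves.

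Let $\cC:=\Capa(\overline\Omega)$, let $\omega$ be the equilibrium measure of $\overline\Omega$, and let $c:=\int z\,d\omega$. Set
$$
\sigma:=\sqrt{\det(I\pm\Re m)}\mp\Im m_{12},\qquad \tau:=\frac{2|\sigma-1|}{\sigma+1},
$$
where $\Re m$ is taken entrywise. Fix points $z_i\in\Omega_i$, and define
\begin{equation}\label{mu}
\cM_k:=\min_p\int_\Omega|p^{(q+1)}|^2\,\tau\,e^{-b|z-c|^2/2}\,dx,\qquad
\mu_k:=\frac{b\,(b/2)^{k-q}}{\pi\,q!\,k!}\,\cM_k .
\end{equation}
The minimum is over the monic polynomials of degree $k$ having a zero of order at least $q+1$ at each $z_i$. If $N=1$, then $\cM_k$ is $(k!/(k-q-1)!)^2$ times the squared norm of the monic orthogonal polynomial of degree $k-q-1$ for the weight $\tau e^{-b|z-c|^2/2}$.

Let $\cH$ be the completion of the polynomials in the norm
$$
\|f\|_\cH^2:=\int_\Omega|f^{(q+1)}|^2w\,dx+\sum_{i=1}^N\sum_{j=0}^q|f^{(j)}(z_i)|^2 .
$$
Its elements are holomorphic in $\Omega$. Let $P_q$ be the orthogonal projection onto $\Ker(H_0-\Lambda_q)$. We call $\Lambda_q$ a {\em resonance} of $H_\pm$ if there are $f\in\cH$ and $v\in\operatorname{Dom}H_0^{1/2}$ with $P_qv=0$, not both zero, such that
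\begin{equation}\label{res}
(H_0-\Lambda_q)v\pm W(u+v)=0,\qquad u:=(\Pi_1-i\Pi_2)^q\big(fe^{-b|z|^2/4}\big).
\end{equation}
If $u$ extends to an element of $\operatorname{Ran}P_q$, this says that $u+v$ is an eigenfunction of $H_\pm$ with eigenvalue $\Lambda_q$.

\begin{theorem}\label{th2}
Let $m$ be admissible.\\
{\rm(i)} There is $k_0\in\Z_+$ such that $\mu_{k+k_0}\le d_k\le\mu_{k-k_0}$ for large $k$.\\
{\rm(ii)} If $\Lambda_q$ is not a resonance of $H_\pm$, then, with the integer $\kappa$ defined in \eqref{kappa},
\begin{equation}\label{main}
d_{k+\kappa}=\mu_k\,(1+o(1)),\qquad k\to\infty .
\end{equation}
\end{theorem}

{\em Remarks} (proved in the Appendix): (i) Suppose that $q=0$, or that $m_<\not\equiv0$ in each $\Omega_i$, which for $N=1$ is the non-degeneracy hypothesis of \cite{lr}. Then resonances are exceptional: for the perturbations $sm$ they occur only for a discrete set of couplings $s$. If also $\|m\|_\infty<2/(2q+3)$, there is no resonance and $\kappa=0$. The level $\Lambda_0$ is never a resonance of $H_+$.\\
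(ii) The hypothesis in part (ii) cannot be omitted. For each $\rho\in(0,1)$ there is an admissible $m\in C_0^\infty(\R^2)$ with $d_k\sim\rho\mu_k$ for $q=1$. At a resonance we prove only part (i) in general.\\

Finally, we evaluate $\mu_k$ when $N=1$ and $\Sigma$ is $C^\infty$-smooth. Let $\Phi(z)=z/\cC+O(1)$ map the exterior of $\Sigma$ conformally onto the exterior of the unit disk. Extend $\Phi$ across $\Sigma$, analytically if $\Sigma$ is analytic and smoothly otherwise, and put $t:=-\ln|\Phi|$. In $\Omega$ near $\Sigma$, the function $t$ is comparable to the distance to $\Sigma$.

\begin{theorem}\label{th3}
Let $m$ vanish outside $\overline\Omega$ and be continuous on $\overline\Omega$. Assume that $m=\phi(t)\tilde m$ for $0<t\le t_0$, where $\tilde m$ is continuous on $\overline\Omega$ and $\tilde w:=\frac12\Tr\tilde m-\Im\tilde m_{12}>0$ on $\Sigma$. Suppose that either
\begin{itemize}
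\item[(a)] $\phi(t)=t^s$ with $s\ge0$, or
\item[(b)] $\Sigma$ is analytic, and $\phi>0$ is continuous and non-decreasing, with $\phi(0+)=0$.
\end{itemize}
On $\Sigma$ put $h:=\tau$ if $\phi\equiv1$, and $h:=\tilde w$ otherwise. Then $m$ is admissible, and
\begin{equation}\label{expl}
\mu_k\sim\frac{2b\,\mathcal S}{q!}\;\frac{k^{2q+2}\,\hat\phi(2k)}{k!}\Big(\frac{b\,\cC^2}{2}\Big)^{k-q},
\end{equation}
where
$$
\mathcal S:=\exp\int_\Sigma\Big(\ln h-\frac b2|z-c|^2\Big)d\omega,\qquad \hat\phi(y):=\int_0^{t_0}\phi(t)e^{-yt}\,dt .
$$
\end{theorem}

{\em Remarks}: (i) If $\phi(t)=t^s$, then $\hat\phi(2k)\sim\Gamma(s+1)(2k)^{-s-1}$. If $\phi(t)=e^{-1/t}$, then $\hat\phi(2k)\sim\sqrt\pi\,(2k)^{-3/4}e^{-2\sqrt{2k}}$, so $\ln d_k$ contains a term of order $\sqrt k$.\\
(ii) Resonance or not, Theorems \ref{th2}(i) and \ref{th3} give $\ln d_k$ with remainder $O(\ln k)$.\\

We now compare these results with the literature. For electric perturbations, \eqref{old} goes back to Raikov and Warzel \cite{rw} and to Melgaard and Rozenblum \cite{mr}. Filonov and Pushnitski \cite{fp} brought in orthogonal polynomials and found the limit of $(k!\,d_k)^{1/k}$ in terms of capacity. They used the method of Parfenov \cite{par}, who studied widths of classes of entire functions and also computed an example of strong asymptotics for such widths. The capacity formula was later extended to obstacles \cite{pr,gkp}, to $\delta$-interactions \cite{behl}, and to Dirac operators \cite{bm,bbm}. A compactness condition close to (A2) is used in \cite{bm}.

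These spectral results determine $d_k$ at best up to a factor $e^{o(k)}$. Sharper formulas are available for radial Toeplitz operators, which are diagonal; see \cite[Section 5]{lr}. We know of no earlier asymptotic equivalent of $d_k$ for a compactly supported perturbation without rotational symmetry. The main tool, Proposition \ref{key}, also turns the $k$th root asymptotics of \cite{fp} for $P_0VP_0$ into an asymptotic equivalence, for every compactly supported $V\ge0$. The new points in Theorem \ref{th1} are the treatment of degenerate $m$ and part (ii). The passage from \eqref{mu} to \eqref{expl} follows the classical methods of Szeg\H o, Carleman and Suetin \cite{sz,su}.

\section{Reduction to Berezin--Toeplitz Operators}\label{s3}
The dilation $x\mapsto\sqrt{b/2}\,x$ turns $H_\pm$ into $b/2$ times an operator of the same form with magnetic field $2$. So from now on $b=2$.

For a compact operator $T\ge0$, let $\nu_0(T)\ge\nu_1(T)\ge\dots$ be its eigenvalues, and $n_+(s;T)$ the number of those exceeding $s$. For a self-adjoint $X$, let $\ind X$ be the dimension of its negative spectral subspace. We begin with a comparison lemma of Keldysh type (cf.\ \cite[Chapter V]{gk}).

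\begin{lemma}\label{keld}
Let $\iota$ be a compact operator with dense range in a Hilbert space $\mathcal R$. Let $S_0$, $S$, $S(\eps)$ be bounded self-adjoint operators in $\mathcal R$ such that $S_0$ is positive and boundedly invertible, $S-S_0$ is compact, and $\|S(\eps)-S\|\to0$ as $\eps\downarrow0$. Then for each $\delta\in(0,1)$ and all small $\eps$,
$$
n_+((1+\delta)\eps;\iota^*S_0^{-1}\iota)\le\ind\big(S(\eps)-\eps^{-1}\iota\iota^*\big)\le n_+((1-\delta)\eps;\iota^*S_0^{-1}\iota).
$$
\end{lemma}
\begin{proof}
There is $C$ such that $\pm(S-S_0)\le\frac\delta4S_0+C\iota\iota^*$. Otherwise there would be unit vectors $v_n$ with $\iota^*v_n\to0$, hence $v_n\rightharpoonup0$, for which $\langle(S-S_0)v_n,v_n\rangle\not\to0$. So for small $\eps$ the operator $S(\eps)-\eps^{-1}\iota\iota^*$ lies between the two operators $(1\pm\frac\delta2)S_0-(\eps^{-1}\mp C)\iota\iota^*$. It remains to note that $\ind(S_0-s^{-1}\iota\iota^*)=n_+(s;\iota^*S_0^{-1}\iota)$.
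\end{proof}

Let $\cF$ be the Fock space of entire functions with $\|f\|^2=\pi^{-1}\int|f|^2e^{-|z|^2}dx$, so that $\|z^k\|^2=k!$. Put $D:=\partial-\bar z$, where $\partial=\partial/\partial z$, and $e_\pm:=2^{-1/2}(1,\pm i)$. The map
$$
f\mapsto u_f:=(\pi q!)^{-1/2}e^{-|z|^2/2}D^qf
$$
is unitary from $\cF$ onto $\operatorname{Ran}P_q$ (see e.g.\ \cite{fp}). A direct computation gives $\langle me_+,e_+\rangle=w$ and
\begin{equation}\label{grad}
\Pi u_f=-i\Big(\frac2{\pi q!}\Big)^{1/2}e^{-|z|^2/2}\big(D^{q+1}f\;e_+-qD^{q-1}f\;e_-\big).
\end{equation}
Set $G:=m^{1/2}\Pi$, so that $W=G^*G$, and $Bf:=Gu_f\in L^2(\R^2;\C^2)$. We have $\|GH_0^{-1/2}\|^2\le\|m\|_\infty$. By local elliptic regularity $GH_0^{-1}$ is compact, and hence so is $B$. For real $\lambda\notin\sigma(H_0)$ put
$$
X(\lambda):=I\pm G(H_0-\lambda)^{-1}G^* .
$$
Then $X(0)$ is positive and boundedly invertible, and $X(\lambda)-X(0)$ is compact. The resolvent difference $H_\pm^{-1}-H_0^{-1}=\mp(GH_0^{-1})^*X(0)^{-1}GH_0^{-1}$ is compact as well.

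Define $T:=B^*X(0)^{-1}B$. Since $X(0)^{-1}=I\mp GH_\pm^{-1}G^*$, the quadratic form of $T$ is
\begin{equation}\label{form}
\ft[f]=\|Bf\|^2\mp\|H_\pm^{-1/2}G^*Bf\|^2\asymp\|Bf\|^2 .
\end{equation}
Thus $T$ is the effective operator of \cite[Proposition 3.1]{lr}. The counting estimates there have an error $O(1)$, which would change $d_k$ by a power of $k$. To identify this error, put
$$
Y:=I\pm G(H_0-\Lambda_q)^{-1}(I-P_q)G^* ,
$$
and let $Y_{22}$ be the compression of $Y$ to $\Ker B^*$. Since $Y-X(0)$ is compact, $Y_{22}$ is Fredholm and $\ind Y_{22}<\infty$. Set
\begin{equation}\label{kappa}
\kappa:=\ind Y_{22}-\min_\lambda\ind X(\lambda),
\end{equation}
where $\lambda$ runs over the gap under consideration.

\begin{pr}\label{red}
If $T=0$, the sequence $\{d_k\}$ is finite. If $T$ has infinite rank, the sequence is infinite, and for some $k_0$ and all large $k$,
\begin{equation}\label{rough}
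\tfrac12\nu_{k+k_0}(T)\le d_k\le2\nu_{k-k_0}(T).
\end{equation}
If in addition $Y_{22}$ is injective, then $d_{k+\kappa}\sim\nu_k(T)$.
\end{pr}
\begin{proof}
By the Birman--Schwinger principle, $\dim\Ker X(\lambda)=\dim\Ker(H_\pm-\lambda)$. As $\eps$ decreases, the operator $X(\Lambda_q\pm\eps)$ decreases continuously. Its essential spectrum is fixed and positive. None of its eigenvalues can vanish on an interval, because $H_\pm$ has discrete spectrum in the gap. Hence
\begin{equation}\label{count}
\#\{k:d_k>\eps\}=\ind X(\Lambda_q\pm\eps)-\min_\lambda\ind X(\lambda).
\end{equation}
Separating the $q$th level, we get $X(\Lambda_q\pm\eps)=Y(\eps)-\eps^{-1}BB^*$, where $Y(\eps)\to Y$ in norm.

Suppose that $Y_{22}$ is injective, hence invertible. Use block matrices with respect to $\mathcal R\oplus\Ker B^*$, where $\mathcal R:=\overline{\operatorname{Ran}B}$. Let $S(\eps)$, $S$, $S_0$ be the Schur complements in $\mathcal R$ of $Y(\eps)$, $Y$, $X(0)$; for instance, $S=Y_{11}-Y_{12}Y_{22}^{-1}Y_{21}$. For small $\eps$, block diagonalization gives
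$$
\ind X(\Lambda_q\pm\eps)=\ind Y_{22}+\ind\big(S(\eps)-\eps^{-1}BB^*\big).
$$
The operator $S-S_0$ is compact, and $S_0^{-1}$ is the compression of $X(0)^{-1}$ to $\mathcal R$. Therefore Lemma \ref{keld} and \eqref{count} yield
$$
\kappa+n_+((1+\delta)\eps;T)\le\#\{k:d_k>\eps\}\le\kappa+n_+((1-\delta)\eps;T)
$$
for every $\delta\in(0,1)$ and small $\eps$. This proves all the assertions when $Y_{22}$ is injective.

In general, add to $Y(\eps)$ the orthogonal projection onto $\Ker Y_{22}$. This changes $\ind X(\Lambda_q\pm\eps)$ by at most $\dim\Ker Y_{22}$. The same argument then gives the last display with $O(1)$ in place of $\kappa$.
\end{proof}

\section{Berezin--Toeplitz Operators and Orthogonal Polynomials}\label{s4}
In this section $\ft$ is an arbitrary inner product on polynomials in $z$, and $\cP_k$ is the space of polynomials of degree at most $k$. Let $p_k$ be the monic orthogonal polynomials, and $M_k=M_k(\ft):=\ft[p_k]$. This is the minimum of $\ft$ over monic polynomials of degree $k$.

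Assume that multiplication by $z$ defines a bounded operator $Z$ in the completion, with $\|Z\|\le R$. Then every entire $f$ defines an element $f(Z)1$ of the completion. Since $\sum\ft[z^j]/j!<\infty$, the form $\ft$ defines a compact operator $T$ in $\cF$.

\begin{pr}\label{key}
Let $c_k$ be the arithmetic mean of the zeros of $p_k$. Then
$$
\nu_k(T)\sim\frac1{k!}\,\min_p\ft\big[e^{\bar c_kz-|c_k|^2/2}\,p\big],
$$
where $p$ runs over the monic polynomials of degree $k$.
\end{pr}

The test spaces $\{p_kg\}$ and $\cP_k$ were used in \cite{par,fp}. The exact constant comes from first centering the zeros, and then multiplying $\cP_k$ by a suitable Gaussian.

\begin{proof}
All constants and remainders below depend only on $R$. Let $s_n(p)$ be the sum of the $n$th powers of the zeros of $p$. The polynomial $p_j$ is the characteristic polynomial of the compression of $Z$ to $\cP_{j-1}$. Hence its zeros lie in $|z|\le R$, and $s_1(p_j)$ is the trace of this compression. Consequently
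\begin{equation}\label{steps}
|s_1(p_{j+1})-s_1(p_j)|\le R,\qquad M_{j+1}\le\ft[zp_j]\le R^2M_j .
\end{equation}

{\em Step 1: centering.} Fix $k$. The operator $Uf(z):=e^{\bar c_kz-|c_k|^2/2}f(z-c_k)$ is unitary in $\cF$. The form $\tilde\ft[f]:=\ft[Uf]$ satisfies our assumption with $2R$ in place of $R$. It has the same eigenvalues as $\ft$, and $M_k(\tilde\ft)$ is the minimum in the statement.

Let $\tilde p_k$ be the corresponding orthogonal polynomial, and write
$$
P:=\tilde p_k(\cdot-c_k)=p_k+\alpha p_{k-1}+\dots
$$
Since $\|e^{\pm\bar c_kZ}\|\le e^{R^2}$, minimality gives $\ft[P]\le CM_k$. So $|\alpha|^2M_{k-1}\le CM_k$, and $|\alpha|\le C$ by \eqref{steps}. Also $s_1(\tilde p_k)=s_1(P)-kc_k=-\alpha$. It therefore suffices to prove that $\nu_k(T)=(1+o(1))M_k/k!$ whenever $|s_1(p_k)|\le C$.

Under this assumption, with $s_2:=s_2(p_k)$ and $r:=|z|^2$, we have $|s_2|\le kR^2$ and
\begin{equation}\label{exp}
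\ln|p_k(z)/z^k|=-\Re\frac{s_2}{2z^2}+O(k^{-1/2}),\qquad r\ge k/4 .
\end{equation}

{\em Step 2: upper bound.} The functions $f=p_kg\in\cF$, with $g=\sum g_jz^j$ entire, form a subspace of codimension $k$. For them,
$$
\ft[f]^{1/2}\le M_k^{1/2}\sum_j|g_j|R^j .
$$
By Jensen's formula and Jensen's inequality, the mean of $|f|^2$ over the circle $|z|^2=r$ is at least $r^k|g_0|^2$. Hence $k!\,|g_0|^2\le\|f\|^2$. The right side of \eqref{exp} is bounded, so
$$
C\|f\|^2\ge\sum_j|g_j|^2\int_{k/4}^\infty r^{k+j}e^{-r}dr\ge\frac{k!}2\sum_j|g_j|^2k^j .
$$
By the Cauchy--Schwarz inequality, $\sum_{j\ge1}|g_j|R^j\le Ck^{-1/2}\|f\|/\sqrt{k!}$. The mini-max principle now gives $\nu_k(T)\le(1+Ck^{-1/2})M_k/k!$.

{\em Step 3: lower bound.} Put $E(z):=\exp\big(\bar s_2z^2/(2k^2)\big)$. Then $|E|^2\le e^{R^2r/k}$ and $\ft[Ep]\ge e^{-R^4/k}\ft[p]$. Expanding $p\in\cP_k$ in the basis $\{p_j\}$, we get
\begin{equation}\label{cs}
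\|Ep\|^2\le\ft[p]\sum_{j=0}^k\|Ep_j\|^2/M_j .
\end{equation}
Let $\eta:=|s_1(p_j)|/j\le R$. The inequality between the geometric and arithmetic means gives
$$
|p_j(z)|^{2/j}\le r+2\eta\sqrt r+R^2\le(1+\eta)(r+R+R^2).
$$
By \eqref{steps}, $(1+\eta)^j\le e^{|s_1(p_j)|}\le Ce^{R(k-j)}$. Therefore
\begin{equation}\label{glob}
|Ep_j|^2e^{-r}\le Ce^{R(k-j)}(r+R+R^2)^je^{-(1-R^2/k)r},
\end{equation}
and integration yields $\|Ep_j\|^2\le Ce^{R(k-j)}j!$. Since $M_j\ge R^{-2(k-j)}M_k$ and $k!/j!\ge(k/e)^{k-j}$, the terms with $j<k$ in the sum in \eqref{cs} add up to $O(k^{-1})\,k!/M_k$.

For $j=k$ and $|r-k|\le k^{2/3}$, \eqref{exp} gives
$$
\ln|Ep_k/z^k|=\tfrac12\Re(\bar s_2z^2)(k^{-2}-r^{-2})+O(k^{-1/2})=O(k^{-1/3}).
$$
The region $|r-k|>k^{2/3}$ contributes $o(k!)$ to $\|Ep_k\|^2$, by \eqref{glob} and Chebyshev's inequality for the gamma distribution. Thus $\|Ep_k\|^2=(1+o(1))\,k!$. We conclude that $\ft[f]\ge(1-o(1))(M_k/k!)\|f\|^2$ on the $(k+1)$-dimensional space $E\cP_k$.
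\end{proof}

For two bounded Hermitian forms on a Hilbert space, write $\ft_1\approx\ft_2$ if their difference is compact. Equivalently, $\ft_1[f_n]-\ft_2[f_n]\to0$ whenever $f_n\rightharpoonup0$.

\begin{lemma}\label{monic}
Let $\ft_1$ be an inner product on polynomials. Let $\ft_2\approx\ft_1$ be a non-negative form with trivial kernel on the completion. Then $\ft_2\asymp\ft_1$ and $M_k(\ft_2)\sim M_k(\ft_1)$.
\end{lemma}
\begin{proof}
The first claim is the Fredholm alternative. The $\ft_1$-orthonormal polynomials tend weakly to zero, so $M_k(\ft_2)\le(1+o(1))M_k(\ft_1)$. Now exchange the two forms.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s5}
By \eqref{form} and Proposition \ref{red}, it suffices to study $\nu_k:=\nu_k(B^*B)$. If $w_q=0$ a.e., then $B=0$ by \eqref{grad}. Assume that this is not the case.

Let $K^\delta$ be the closed $\delta$-neighborhood of $K_q$. By \eqref{grad} and the Cauchy estimates, $\|Bf\|^2\le C_\delta\int_{K^\delta}|f|^2dx$. Apply Proposition \ref{key} to the last form, and test the minimum with the Chebyshev polynomials of $K^\delta$. This gives $\limsup(k!\,\nu_k)^{1/k}\le\Capa(K^\delta)^2$. Letting $\delta\downarrow0$, we obtain the upper bound in \eqref{cap}.

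We turn to the lower bound. Suppose first that $q\ge1$. Let $n(x)$ be a measurable unit eigenvector of $m(x)$ for its larger eigenvalue, and set
$$
Lf:=\langle D^{q+1}f\,e_+-qD^{q-1}f\,e_-,\,n\rangle .
$$
For $q=0$ set $L:=D$. In both cases \eqref{grad} gives $C\|Bf\|^2\ge\int|Lf|^2w_q\,dx$.

\begin{lemma}\label{few}
Let $E$ be a finite union of closed disks, and let $E_0\subset E$. Assume either that $E_0=E$ and $\delta>0$, or that $E$ is a disk, $|E_0|>0$, and $\delta$ is large enough. Then every subspace $\mathcal L\subset\cP_k$ on which
$$\|Lf\|_{L^2(E_0)}\le e^{-\delta k}\|f\|_{L^2(E)}$$
has dimension $O(k^{2/3})$, uniformly in $\mathcal L$.
\end{lemma}
\begin{proof}
We use standard inequalities for polynomials $P(x_1,x_2)$ of degree $O(k)$. By the Markov and Nikolskii inequalities on disks, each fixed derivative of $P$ is bounded on $E$ by $k^C\|P\|_{L^2(E)}$. In the second case of the lemma, the Remez-type inequality of \cite{bg} gives $\|P\|_{L^2(E)}\le C^k\|P\|_{L^2(E_0)}$. Finally, if $P$ is a polynomial in $z$, then $|P(z)|\le e^{Ck\operatorname{dist}(z,E)}\max_E|P|$ by the Bernstein--Walsh inequality.

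For $q=0$ we have $f=-\bar\partial Df$, so $\mathcal L=\{0\}$ for large $k$. Let $q\ge1$, and take $f,g\in\mathcal L$ with $|f|,|g|\le1$ on $E$. The polynomial
$$
P:=D^{q+1}f\,D^{q-1}g-D^{q+1}g\,D^{q-1}f
$$
is a multiple of the determinant of the two vectors which appear in $Lf$ and $Lg$. Hence $|P|\le k^C(|Lf|+|Lg|)$ on $E$. As a polynomial in $\bar z$, its leading term is $2(-\bar z)^{2q-1}(f'g-fg')$. Applying $\bar\partial^{2q-1}$ and the inequalities above, we find that for some $\delta'>0$ and all large $k$,
\begin{equation}\label{wr}
|f'g-fg'|\le e^{-\delta'k}\quad\text{within distance $k^{-2}$ of $E$.}
\end{equation}

Choose successively $f_j\in\mathcal L$ and $\zeta_j\in E$, for $j\le\dim\mathcal L$, so that
$$
f_j(\zeta_j)=\max_E|f_j|=1,\qquad f_j(\zeta_i)=0\quad(i<j).
$$
If $\dim\mathcal L>Ck^{2/3}$ with $C$ large, then $|\zeta_i-\zeta_j|\le k^{-1/3}$ for some $i<j$. In the disk $|z-\zeta_i|\le k^{-2}$ we have $|f_i|\ge\frac12$, since $|f_i'|=O(k)$ there. Integrating $(f_j/f_i)'$ from $\zeta_i$ and using \eqref{wr}, we get $|f_j|\le e^{-\delta'k}$ in this disk. In the concentric disk of radius $2k^{-1/3}$ we have $|f_j|\le e^{Ck^{2/3}}$. The three circles theorem then gives
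$$
0=\ln|f_j(\zeta_j)|\le-\frac{\delta'k\ln2}{\ln(2k^{5/3})}+Ck^{2/3},
$$
which is false for large $k$.
\end{proof}

Choose $E_0\subset E$ as in the lemma, with $\operatorname{ess\,inf}_{E_0}w_q>0$. Diagonalize the form $\|Lf\|^2_{L^2(E_0)}$ on $\cP_k\subset L^2(E)$. By the lemma, there is a subspace of codimension $O(k^{2/3})$ in $\cP_k$ on which
$$
\|Bf\|^2\ge e^{-2\delta k-o(k)}\max_E|f|^2 .
$$
If $E\subset\{|z|\le R\}$, the Bernstein--Walsh inequality gives
$$
|f(z)|\le\Big(\frac{|z|+R}{\Capa(E)}\Big)^k\max_E|f|,\qquad f\in\cP_k .
$$
Hence $\|f\|^2\le k!\,e^{o(k)}\Capa(E)^{-2k}\max_E|f|^2$. A shift of the index by $O(k^{2/3})$ changes $k!$ only by a factor $e^{o(k)}$. So the mini-max principle yields
$$
\liminf_{k\to\infty}(k!\,\nu_k)^{1/k}\ge e^{-2\delta}\Capa(E)^2 .
$$
The second case of the lemma now proves \eqref{old}. The first case, with $\delta\downarrow0$ and $E$ exhausting $O_q$, proves the lower bound in \eqref{cap}.

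For part (ii), take $\chi_j\in C_0^\infty(O;[0,1])$ with $\bigcup_j\{\chi_j>0\}=O$, and put $E_j:=\bigcup_{i\le j}\operatorname{supp}\chi_i$. By the upper bound there are $k_1<k_2<\dots$ such that, for the perturbation $\mathbf 1_{E_j}I$,
$$
\nu_k\le(\Capa(O)+1/j)^{2k}/k!,\qquad k\ge k_j .
$$
Choose $\eps_j>0$ with $\sum\eps_j<1$, so small that $m:=\sum\eps_j\chi_jI$ is smooth and
$$
\sum_{i>j}\eps_i\le\Capa(O)^{2k}/k!,\qquad k\le k_{j+1}.
$$
We have $m\le\mathbf 1_{E_j}+\sum_{i>j}\eps_i$ and $\|\Pi u_f\|^2=\Lambda_q\|f\|^2$. Hence for this $m$ and $k_j\le k<k_{j+1}$,
$$
\nu_k\le(1+\Lambda_q)(\Capa(O)+1/j)^{2k}/k! .
$$
Together with \eqref{cap}, this proves (ii). \qed

\section{Proofs of Theorem \ref{th2} and Theorem \ref{th3}}\label{s6}
We first give a sufficient condition for (A2). Suppose that each point of $\Sigma$ has a closed neighborhood $\mathcal V$ and a unit vector $e$ such that
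$$
x+se\in\Omega,\qquad w(x)\le Cw(x+se),
$$
for all $x\in\mathcal V\cap\overline\Omega$ and all small $s>0$, uniformly in $x$. Multiply the inequality
$$
|p(x)|^2\le2|p(x+se)|^2+2s\int_0^s|p'(x+s'e)|^2ds'
$$
by $w(x)$, integrate over $\mathcal V\cap\Omega$, and sum over a finite cover of $\Sigma$. This gives (A2) with $\eps=O(s^2)$. The condition holds in the Lipschitz case mentioned in Section \ref{s2}, and under the hypotheses of Theorem \ref{th3}.

Now let $m$ be admissible. By (A1), the mean value property and the maximum principle, $\|f\|_\cH$ controls $f$ and all its derivatives on compact subsets of $\Omega$. Thus $\cH$ consists of holomorphic functions, and weak convergence in $\cH$ implies locally uniform convergence. By (A2) and downward induction on $j$, the maps
\begin{equation}\label{comp}
\cH\ni f\mapsto f^{(j)}\in L^2(\Omega;w\,dx),\qquad j\le q,
\end{equation}
are compact. In particular, multiplication by $z$ is bounded in $\cH$.

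By \eqref{grad} and (A1), the operator $B$ and the form $\ft$ of \eqref{form} extend continuously to $\cH$, and
\begin{equation}\label{born}
\|Bf\|^2\approx\frac2{\pi q!}\int_\Omega|f^{(q+1)}|^2we^{-|z|^2}dx .
\end{equation}
So $B$ has finite-dimensional kernel and closed range on $\cH$.

Put $g:=I\pm m$, and write $g_{++},g_{+-},g_{--}$ for its entries in the basis $e_\pm$. A computation shows that $\sigma$ is the positive root of
\begin{equation}\label{quad}
(g_{++}-\sigma)(g_{--}+\sigma)=|g_{+-}|^2 .
\end{equation}
Here $g_{++}=1\pm w$ and $|g_{+-}|^2\le w\,|g_{--}-1|$. Writing $\sigma-1=\pm w-|g_{+-}|^2/(g_{--}+\sigma)$, we find that
\begin{equation}\label{tau}
\pm(\sigma-1)\ge0,\qquad\tau\asymp w,\qquad\tau=w\,(1+O(|m|)).
\end{equation}

\begin{pr}\label{eff}
On $\cH$ we have $\displaystyle\ft[f]\approx\frac2{\pi q!}\int_\Omega|f^{(q+1)}|^2\,\tau e^{-|z|^2}dx$.
\end{pr}
\begin{proof}
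Let $f=f_n\rightharpoonup0$ in $\cH$, and write $u=u_f$. All limits refer to $n\to\infty$.

{\em Case 1: $m=0$ on $\Sigma$.} We have $\|H_\pm^{-1/2}G^*Bf\|\le C\|m^{1/2}Bf\|$. The right side tends to zero, because $Bf$ is bounded in $L^2$, $Bf\to0$ locally uniformly in $\Omega$, and $|m|$ is small near $\Sigma$. For the same reason, \eqref{tau} allows us to replace $w$ by $\tau$ in \eqref{born}. The claim follows from \eqref{form}.

{\em Case 2: $\Sigma$ is smooth and $w>0$ on $\Sigma$.} By \eqref{grad} and \eqref{comp}, $u\rightharpoonup0$ in $H^1(\Omega)$, while $u$, $\bar\partial u$ and $H_0u=\Lambda_qu$ tend to zero in $L^2(\Omega)$. Completing the square in \eqref{form}, we find that $\pm\ft[f]$ equals
$$
\mathcal E_g[u]:=\min_{v\in\operatorname{Dom}H_0^{1/2}}\Big\{\int_\Omega\langle(g-I)\Pi(u+v),\Pi(u+v)\rangle\,dx+\|\Pi v\|^2\Big\}.
$$
In view of \eqref{grad} and \eqref{tau}, it suffices to prove that
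\begin{equation}\label{goal}
\mathcal E_g[u]=\int_\Omega\tilde\tau\,|\Pi u|^2dx+o(1),\qquad\tilde\tau:=\frac{2(\sigma-1)}{\sigma+1}.
\end{equation}
Both sides depend continuously on the positive definite matrix $g\in C(\overline\Omega)$, uniformly in $n$. So we may assume that $g$ is smooth on $\overline\Omega$. After subtracting from $u$ the solution of a Dirichlet problem, which tends to zero in $H^1(\Omega)$, we may also assume that $H_0u=0$ in $\Omega$. The trace $\varphi:=u|_\Sigma$ tends weakly to zero in $H^{1/2}(\Sigma)$.

Let $N_g$, $N_0$, $N_e$ be the Dirichlet-to-Neumann operators of the forms
$$
\int_\Omega\langle g\Pi\psi,\Pi\psi\rangle\,dx,\qquad\int_\Omega|\Pi\psi|^2dx,\qquad\int_{\R^2\setminus\Omega}|\Pi\psi|^2dx .
$$
Their quadratic forms are the minima of these integrals for a given trace. They are classical pseudo-differential operators of order one on $\Sigma$. Their principal symbols are obtained by freezing the leading coefficients and solving the problem in a half-plane \cite[Section 20.1]{h}. Let $\eta$ be dual to the counterclockwise arc length $s$. Then $N_0$ and $N_e$ have principal symbol $|\eta|$.

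To find the symbol of $N_g$, put $\mathcal J(\xi):=|\langle\xi,e_+\rangle|^2-|\langle\xi,e_-\rangle|^2$. By Stokes' formula,
\begin{equation}\label{stokes}
\int_\Omega\mathcal J(\nabla\psi)\,dx=2\int_\Omega\big(|\partial\psi|^2-|\bar\partial\psi|^2\big)dx=\langle-i\partial_s\psi,\psi\rangle_{L^2(\Sigma)} .
\end{equation}
By \eqref{quad}, $\langle g\xi,\xi\rangle\ge\sigma\mathcal J(\xi)$, with equality for some $\xi=e_++\beta e_-$. Since $g>0$, we have $|\beta|<1$. For constant $g$ and $\eta>0$, the function
$$
\psi=\exp\big(i\eta(z+\beta\bar z)/(1+\beta)\big)
$$
equals $e^{i\eta x_1}$ on the real axis, decays in the upper half-plane, and attains this equality at every point. By the half-plane version of \eqref{stokes}, it minimizes the energy, which equals $\sigma\eta$ per unit length. As $\sigma$ is invariant under rotations, $N_g$ has principal symbol $\sigma\eta$ for $\eta>0$.

In the definition of $\mathcal E_g[u]$, minimize first over $v$ with a given trace $\chi$. The result is
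$$
\langle(N_g-N_0)\varphi,\varphi\rangle+2\Re\langle(N_g-N_0)\varphi,\chi\rangle+\langle(N_g+N_e)\chi,\chi\rangle .
$$
Minimizing over $\chi$, we get $\mathcal E_g[u]=\langle\Theta\varphi,\varphi\rangle$ with
$$
\Theta:=(N_g-N_0)-(N_g-N_0)(N_g+N_e)^{-1}(N_g-N_0).
$$
For $\eta>0$ the principal symbol of $\Theta$ is $\tilde\tau\eta$. On the other hand,
$$
\int_\Omega\tilde\tau|\Pi u|^2dx=\langle\Pi u,\Pi(\tilde\tau u)\rangle_{L^2(\Omega)}+o(1)=\langle\tilde\tau N_0\varphi,\varphi\rangle+o(1).
$$
So the principal symbol of $\Theta-\tilde\tau N_0$ vanishes for $\eta>0$. Finally, \eqref{stokes} gives
$$
\langle(N_0+i\partial_s)\varphi,\varphi\rangle=4\|\bar\partial u\|^2_{L^2(\Omega)}+o(1)\to0 .
$$
Since $N_0+i\partial_s$ has principal symbol $|\eta|-\eta$, the negative frequency part of $\varphi$ tends to zero in $H^{1/2}(\Sigma)$. This proves \eqref{goal}.
\end{proof}

Let us complete the proof of Theorem \ref{th2}. Assume first that $B$ is injective on $\cH$. By Proposition \ref{eff} and Lemma \ref{monic}, $\ft\asymp\|\cdot\|_\cH^2$, so Proposition \ref{key} applies to $\ft$.

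We claim that $c_k\to c$. Testing with Chebyshev polynomials of small neighborhoods of $\overline\Omega$ gives $M_k(\ft)\le\cC^{2k}e^{o(k)}$. Hence $|p_k|\le\cC^ke^{o(k)}$ on compact subsets of $\Omega$. Let $\theta$ be a weak limit point of the normalized zero counting measures of the $p_k$, and put $V_\theta(z):=\int\ln|z-y|\,d\theta(y)$. Along a subsequence, $k^{-1}\ln|p_k|\to V_\theta$ in $L^1_{\rm loc}$, so $V_\theta\le\ln\cC$ in $\Omega$.

A domain is non-thin at each of its boundary points \cite[Section 3.8]{ran}, so this inequality holds on $\overline\Omega$. Also $V_\omega\ge\ln\cC$ everywhere, by Frostman's theorem. Thus $V_\theta-V_\omega$ is subharmonic outside $\overline\Omega$, has non-positive upper limits on $\Sigma$, and vanishes at infinity. By the maximum principle it vanishes outside $\overline\Omega$. Comparing the terms of order $1/|z|$ at infinity, we obtain $\int y\,d\theta=c$, which proves the claim.

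Consequently $e^{(\bar c_k-\bar c)Z}\to I$ in norm, and Proposition \ref{key} gives
$$
\nu_k(T)\sim M_k(\ft_1)/k!,\qquad\ft_1[f]:=\ft\big[e^{\bar cz-|c|^2/2}f\big].
$$
By Proposition \ref{eff}, the Leibniz rule and \eqref{comp}, we have $\ft_1\approx\frac2{\pi q!}\ft_2$, where
$$
\ft_2[f]:=\int_\Omega|f^{(q+1)}|^2\tau e^{-|z-c|^2}dx+\sum_{i=1}^N\sum_{j=0}^q|f^{(j)}(z_i)|^2 .
$$
Clearly $M_k(\ft_2)\le\cM_k$. The $\ft_2$-orthonormal polynomials tend weakly to zero, so their Hermite interpolants to order $q$ at $z_1,\dots,z_N$ tend to zero in norm. Subtracting these interpolants gives $\cM_k\le(1+o(1))M_k(\ft_2)$. By Lemma \ref{monic},
\begin{equation}\label{final}
\nu_k(T)\sim\frac{2\cM_k}{\pi\,q!\,k!}=\mu_k .
\end{equation}

If $\Lambda_q$ is not a resonance, then $B$ and $Y_{22}$ are injective by Lemma \ref{resl}. So \eqref{main} follows from \eqref{final} and Proposition \ref{red}.

In general, add to $\ft$ the form of the orthogonal projection in $\cH$ onto $\Ker B$. The argument above proves \eqref{final} for the new form, whose eigenvalues interlace with those of $T$ up to a bounded shift of the index. Moreover $\mu_{k+1}/\mu_k\to0$, by \eqref{steps} applied to $\ft_2$. Hence \eqref{rough} implies part (i). \qed\\

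We now prove Theorem \ref{th3}. Admissibility follows from the criterion at the beginning of this section. Let $M_n$ be the least value of $\int_\Omega|p|^2\tau e^{-|z-c|^2}dx$ over monic polynomials of degree $n$. Then $\cM_k\sim k^{2q+2}M_{k-q-1}$.

Since $\phi>0$, the probability measures $\phi(t)e^{-2nt}dt/\hat\phi(2n)$ converge weakly to the point mass at $0$. In particular $\hat\phi(2n+j)\sim\hat\phi(2n)$ for fixed $j$. So we may decrease $t_0$, and it is enough to show that
\begin{equation}\label{szego}
M_n\sim2\pi\,\cC^{2n+2}\,\mathcal S\,\hat\phi(2n).
\end{equation}

On the collar $\{0<t<t_0\}$ use the coordinates $\Phi=e^{-t+i\vartheta}$. By \eqref{tau},
$$
\tau e^{-|z-c|^2}dx=\phi(t)\gamma(t,\vartheta)\,dt\,d\vartheta,
$$
where $\gamma$ is positive and continuous up to $t=0$, and $\gamma(0,\cdot)=he^{-|z-c|^2}|\Phi'|^{-2}$. On $\Sigma$ we have $d\omega=d\vartheta/2\pi$ and $\int\ln|\Phi'|\,d\omega=-\ln\cC$. So the geometric mean of $\gamma(0,\cdot)$ is $\cC^2\mathcal S$.

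For polynomials $p(\zeta)=\sum a_j\zeta^j$ put
$$
\mathfrak r_1[p]:=\int_0^{t_0}\!\!\int_0^{2\pi}|p(e^{-t+i\vartheta})|^2\phi\gamma\,d\vartheta\,dt\asymp\sum_j|a_j|^2\hat\phi(2j).
$$
If $p$ is monic of degree $n$, Jensen's formula and inequality bound $\int|p|^2\gamma\,d\vartheta$ from below by $2\pi e^{-2nt}$ times the geometric mean of $\gamma(t,\cdot)$. Hence $M_n(\mathfrak r_1)\ge(2\pi\cC^2\mathcal S-o(1))\hat\phi(2n)$.

Szeg\H o's theorem \cite{sz} states that the infimum of $\frac1{2\pi}\int|A(e^{-i\vartheta})|^2\gamma(0,\vartheta)\,d\vartheta$, over polynomials $A$ with $A(0)=1$, is the geometric mean of $\gamma(0,\cdot)$. Testing with $p=\zeta^nA(1/\zeta)$, we conclude that
\begin{equation}\label{model}
M_n(\mathfrak r_1)\sim2\pi\cC^2\mathcal S\,\hat\phi(2n).
\end{equation}

We transfer this to $\Omega$ by means of Faber polynomials. Let $\chi$ be a smooth function equal to $1$ on the collar and outside $\Omega$, and vanishing in $\Omega$ outside $\{t<2t_0\}$. Set
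$$
F_j:=\chi\Phi^j+r_j,\qquad r_j:=-\frac1{\pi z}*\bar\partial(\chi\Phi^j).
$$
Then $F_j$ is entire and $r_j\to0$ at infinity. So $F_j$ is a polynomial with leading term $(z/\cC)^j$.

In case (a), $\bar\partial\Phi$ vanishes to infinite order on $\Sigma$, so $\sup|r_j|$ decays faster than any power of $j$, while $\hat\phi(2j)\asymp j^{-s-1}$. In case (b), $\sup|r_j|=O(e^{-jt_0})$, while $\hat\phi(2j)=e^{-o(j)}$. In both cases
\begin{equation}\label{hs}
\sum_j\big(\sup|r_j|^2+e^{-2jt_0}\big)\big/\hat\phi(2j)<\infty .
\end{equation}
Define $\mathfrak r_2[p]:=\int_\Omega|\sum a_jF_j|^2\tau e^{-|z-c|^2}dx$. By \eqref{hs}, $\mathfrak r_2\approx\mathfrak r_1$ on the $\mathfrak r_1$-completion, which consists of functions holomorphic in the unit disk.

Suppose that $\mathfrak r_2[p]=0$ for such a function $p$. Then $p\circ\Phi=-\sum a_jr_j$ on the collar. By \eqref{hs}, the right side is continuous in $\C$, holomorphic outside $\overline\Omega$, and zero at infinity. So $p$ extends to an entire function vanishing at infinity, that is, $p=0$.

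Lemma \ref{monic} now gives $M_n=\cC^{2n}M_n(\mathfrak r_2)\sim\cC^{2n}M_n(\mathfrak r_1)$, and \eqref{szego} follows from \eqref{model}. \qed

\appendix
\section{Resonances}
Throughout the Appendix, $m$ is admissible and $b=2$. Replacing $u$ by $u_f$ in \eqref{res} only multiplies $f$ by a constant.

\begin{lemma}\label{resl}
The level $\Lambda_q$ is not a resonance if and only if both $B|_\cH$ and $Y_{22}$ are injective.
\end{lemma}
\begin{proof}
If $Bf=0$, then $(f,0)$ solves \eqref{res}. Let $0\ne\xi\in\Ker Y_{22}$. Then $P_qG^*\xi=0$. Since $B\cH$ is closed, $Y\xi=Bf$ for some $f\in\cH$. Put $v:=\mp(H_0-\Lambda_q)^{-1}(I-P_q)G^*\xi$. Then $\xi=G(u_f+v)$, so $(f,v)$ is a non-zero solution of \eqref{res}.

Conversely, let $(f,v)$ solve \eqref{res}, and put $\xi:=G(u_f+v)$. Then $B^*\xi=0$ and $Y\xi=Bf$, whence $Y_{22}\xi=0$. If $\xi=0$, then $v=0$ and $Bf=0$.
\end{proof}

Let us prove Remark (i) after Theorem \ref{th2}. Under its hypothesis, $Bf=0$ implies that $D^{q+1}f=0$ on an open subset of each $\Omega_i$. Applying $\bar\partial^{q+1}$, we get $f=0$.

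For the perturbation $sm$, the space $\Ker B^*$ does not depend on $s>0$, and $Y_{22}=I\pm sK$ with a fixed self-adjoint $K$. The essential spectrum of $K$ lies in $[0,\|m\|_\infty]$. So $Y_{22}$ has a kernel only for a discrete subset of the allowed couplings.

The operator $H_0(H_0-\Lambda_q)^{-1}(I-P_q)$ has norm $(2q+3)/2$. Hence $Y>0$ if $\|m\|_\infty<2/(2q+3)$. The same estimate gives $X(\lambda)>0$ for $\lambda$ near the end of the gap opposite to $\Lambda_q$, so $\kappa=0$. For $H_+$ and $q=0$ we always have $Y\ge I$.

We finish with the example announced in Remark (ii). Let $q=1$, let $\Omega$ be the unit disk, and put $f_0(z):=(z-\rho^{-1/2})^{-1}$. Write $\Pi u_{f_0}=\xi_+e_++\xi_-e_-$. By \eqref{grad}, $\xi_-$ has no zeros on $\overline\Omega$. Set
$$
n:=e_+-\overline{(\xi_+/\xi_-)}\,e_-,\qquad m:=\phi\,\langle\cdot,n\rangle\,n,
$$
where $\phi$ is a smooth, radial, radially non-increasing function with $\{\phi>0\}=\Omega$ and $\phi=0$ elsewhere. Take $\phi$ so small that $\|m\|_\infty<2/5$. Then $m$ is smooth and admissible, $w=\phi$, and $Bf_0=0$. As above, $Y>0$ and $\kappa=0$, so $d_k\sim\nu_k(T)$.

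If $Bf=0$, then the determinant $P$ from the proof of Lemma \ref{few}, formed with $f$ and $f_0$, vanishes. This forces $f'f_0=ff_0'$. Thus $\Ker B=\C f_0$.

Put $\ft_0[f]:=\frac2\pi\int|f''|^2\phi e^{-|z|^2}dx+|f(0)|^2+|f'(0)|^2$. Then $\ft_0\approx\ft$, and the monomials are $\ft_0$-orthogonal. Write $\ft_0[z^k]=k!\,\mu'_k$. Then $\mu_k'\sim\mu_k$ and $k\mu'_{k+1}/\mu'_k\to1$.

On $\cH/\C f_0$, the form $\ft$ and the quotient form of $\ft_0$ are equivalent and have a compact difference. By Lemma \ref{keld}, $\nu_k(T)$ is asymptotically equal to the $k$th eigenvalue of the quotient form in $\cF$. This is the $k$th eigenvalue of the compression of $\operatorname{diag}(\mu_j')$ to the hyperplane orthogonal to $(v_j)$, where $v_j^2=j!\,\mu_j'\rho^{j+1}$. For large $k$ it is the unique zero in $(\mu'_{k+1},\mu'_k)$ of the increasing function
$$
\Psi(\lambda):=\sum_j\frac{v_j^2}{\mu_j'-\lambda}.
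$$
We have $v_{j+1}^2/v_j^2\to\rho$. Hence for fixed $y\in(0,1)$,
$$
\frac{\mu_k'}{v_k^2}\,\Psi(y\mu_k')\longrightarrow\frac1{1-y}-\frac{\rho}{(1-\rho)\,y},\qquad k\to\infty .
$$
Here the first term comes from $j=k$ and the second from $j>k$, while the terms with $j<k$ contribute $O\big(\sum_{j<k}\rho^{j-k}j!/k!\big)=o(1)$. The limit changes sign at $y=\rho$. Therefore $d_k\sim\rho\mu_k$. Since $\mu_{k+1}/\mu_k\to0$, relation \eqref{main} fails for every integer $\kappa$.

\end{document}
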